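# Optimal key rates for quantum key distribution with arbitrary encoding bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Practical quantum key distribution (QKD) often uses bases that are not mutually unbiased and receivers that are not characterized. We show that the second singular value λ of the overlap matrix of the two bases guarantees a noise tolerance independent of the dimension d and of the loss. At error rate e, every pair of bases yields [1 − 2e/(1 − √λ)] log d − O_λ(1) secret bits per detection against coherent attacks. An explicit attack shows that this guarantee is optimal up to the additive constant. With an ideal receiver, λ replaces √λ. We also give a closed formula for small dimensions and extend the bounds to flawed sources. For spatial-mode encoding with mutually partially unbiased bases, we prove that the rate is (1 − 2e) log d + O(1), and we derive a three-basis uncertainty relation that is exact at zero noise in every dimension.

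## I. Introduction

High-dimensional encoding lets one photon carry many secret bits. However, the bases that are easy to prepare, such as Laguerre-Gaussian (LG) and Hermite-Gaussian (HG) modes, are seldom mutually unbiased. Modulators add further flaws, and multi-outcome detectors are hard to characterize.

Chang et al. [1] proposed a common treatment of such encodings. They summarize the encoding by a bias angle, rescale the observed error rates, and optimize numerically. In their examples this outperforms the Gottesman-Lo-Lütkenhaus-Preskill (GLLP) analysis [2]. The rescaling is introduced as a model, is not tight, and costs key even in a noiseless channel.

Rigorous methods cover parts of the problem. The loss-tolerant and reference-state techniques [3] and the cloning bound [4] treat flawed qubits. Numerical methods [5] now include coherent attacks and many imperfections [6], but they solve one instance at a time. Correlations in arbitrary bases also witness entanglement when both devices are trusted [7].

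For general d and an uncharacterized receiver, the standard tool is the entropic uncertainty relation [8],

$$H(Z|E)\ge\log(1/c)-H(X|B),\tag{1}$$

where c is the largest squared overlap of the two bases. It underlies the analytic rates in Refs. [9,10], and it loses log(cd) bits even without noise. Approximate tensorization of relative entropy removes that loss. Its constants in terms of the spectral gap grow with d, logarithmically at best [11], so the guaranteed noise tolerance shrinks as d grows.

In this work, we remove both defects and determine the best possible guarantee up to an additive constant. We then apply the method to source flaws and to the mutually partially unbiased bases (MPUB) protocol [9] studied in Ref. [1]. Detailed proofs are in the appendices.

## II. Theory and models for security analysis

Alice encodes in a key basis {|z⟩} or a test basis {|x⟩} of ℂ^d. The overlap matrix

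$$T_{zx}=|\langle z|x\rangle|^2$$

is doubly stochastic. Let λ be its norm on vectors whose entries sum to zero. Mutually unbiased bases have λ = 0. We assume λ < 1, which holds unless the two bases split into common orthogonal blocks.

Bob's device acts on each signal separately, and detection does not depend on his basis choice. The receiver is *ideal* if it measures ℂ^d in Alice's bases. It is *uncharacterized* if it performs any two measurements, on a space of any finite dimension, possibly chosen by Eve.

Let e_Z and e_X be the error rates of detected signals in matching bases. We consider protocols with independent basis choices and arbitrary public discussion. They must be secure against coherent attacks and must accept every i.i.d. attack with error rates at most e_Z and e_X. Let R be their best asymptotic key rate per detected signal. Loss only multiplies R by the detection probability.

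Logarithms are binary, and h is the binary entropy. We put h_d(t) = h(t) + t log(d−1) for t ≤ 1 − 1/d, and h_d(t) = log d for larger t. For 0 ≤ s < 1, define

$$w_s=\frac{(\sqrt{e_X}+s\sqrt{e_Z})^2}{1-s^2},\qquad q_s=e_Z+w_s=\frac{e_Z+e_X+2s\sqrt{e_Ze_X}}{1-s^2}.\tag{2}$$

**Theorem 1.** (a) For every pair of bases,

$$R\ge(1-q_{\sqrt\lambda})\log d-85-16\log\frac1{1-\sqrt\lambda}\qquad\text{(uncharacterized receiver)},\tag{3}$$

$$R\ge(1-q_\lambda)\log d-7\qquad\text{(ideal receiver)}.\tag{4}$$

(b) For every λ ∈ [0,1) and every d with d − 1 an odd prime, there is a pair of bases with this λ for which

$$R\le(1-q_{\sqrt\lambda})_+\log d\qquad\text{and}\qquad R\le(1-q_\lambda)_+\log d+1,$$

respectively.

For e_Z = e_X = e we have q_s = 2e/(1−s). The best error threshold that λ can guarantee in high dimension is therefore exactly (1 − √λ)/2, or (1 − λ)/2 with an ideal receiver.

The main step of the proof is to subtract from the attack state its nearest point in a convex set of states about which Eve knows little. The remainder cannot predict both bases well, so the observed errors bound its weight.

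The constant in Eq. (3) is large, and the purpose of that bound is to fix the optimal coefficient of log d. In small dimensions one should use the following formula. Set

$$F(e_Z,e_X)=(1-e_Z)\left[\log d-h_d\!\left(\frac{w_\lambda}{1-e_Z}\right)\right].$$

**Theorem 2.** With one-way error correction, every pair of bases achieves

$$R\ge F(e_Z,e_X)-h_d(e_Z)\qquad\text{(ideal receiver)},$$

$$R\ge F(2e_Z-e_Z^2,\,2e_X-e_X^2)-h_d(e_Z)\qquad\text{(uncharacterized receiver)}.\tag{5}$$

Both bounds equal log d at zero noise and stay positive up to an error rate that depends only on λ. At equal error rates, the loss of entropy in Eq. (5) is at most 4e(1−λ)⁻¹ log d + 1. Its coefficient exceeds that in Eq. (3) by only the factor 2/(1 + √λ).

## III. Basis-dependent flaws and non-random phases

Now let Alice send arbitrary pure key states u_1,…,u_d and test states v_1,…,v_d, uniformly within each set. Define a linear map by L|z⟩ = u_z. Choose any orthonormal basis {|x⟩} of ℂ^d and any decomposition

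$$v_x=L(1+D)|x\rangle+\ell_x,\qquad \delta=\|D\|,\qquad \epsilon=\frac1d\sum_x\|\ell_x\|^2 .$$

Here δ measures flaws inside the span of the key states, and ε measures leakage out of it. Let Y_Z and Y_X be the detection probabilities of the two sets.

**Proposition 1.** Against collective attacks, Eqs. (3) and (5) hold with λ computed from {|z⟩} and {|x⟩}, and with e_X replaced by

$$\min\left\{1,\left(\sqrt{e_XY_X/Y_Z}+\delta+\sqrt{\epsilon/Y_Z}\right)^2\right\}.\tag{6}$$

*Proof.* Let the contraction V describe Eve's attack followed by detection. The key rounds are described by the state (dY_Z)^{−1/2} Σ_z |z⟩ ⊗ Vu_z. A virtual measurement of Alice's system in the conjugate test basis prepares L|x⟩. If B′_x are Bob's test projectors, its error rate is

$$\bar e=\frac1{dY_Z}\sum_x\|(1-B'_x)VL|x\rangle\|^2 .$$

Insert L|x⟩ = v_x − LD|x⟩ − ℓ_x and apply the triangle inequality. The three sums of squares are at most dY_X e_X, ‖VLD‖₂² ≤ δ²dY_Z and dε. So ē is at most (6). The entropy bounds in the appendices assume nothing about Alice's reduced state, and they apply with ē. ∎

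The GLLP analysis divides the whole flaw by the yield. Equation (6) does this only for the leakage. This separation comes from the qubit techniques of Ref. [3]; here it holds in every dimension and uses only matched-basis data.

The qubit bias model of Ref. [1] has λ = |sin θ_b| and δ = ε = 0, so Theorem 2 gives one full bit at zero noise. For qubits with mismatched-basis data, Ref. [3] remains tighter. Coherent states with non-random phases have ε > 0. Some dependence on loss is then unavoidable [12], and we claim no improvement in that case.

## IV. High-dimensional asymmetric encoding

Spatial modes of order N form a spin j = N/2, with d = N + 1. The HG, rotated HG and LG bases are the eigenbases of J₁, J₂ and J₃ [13]. The key is encoded in J₃.

For any two of these bases, λ = 1/2 whenever d ≥ 3 (Appendix E), so Theorem 2 applies uniformly in d. The full spectrum of T gives more than the worst case for this λ.

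**Theorem 3.** For the two-basis MPUB protocol, with either type of receiver,

$$R=(1-e_Z-e_X)_+\log d+O(1),$$

where the O(1) term is bounded by an absolute constant. No pair of bases has R > (1 − e_Z − e_X)₊ log d.

For these modes c is at least of order d^{−1/2}. Equation (1) with Fano's inequality therefore gives at most (1/2 − e_Z − e_X) log d + O(1). Theorem 3 doubles both the noiseless rate and the error threshold. The threshold becomes 1/2, the known high-dimensional limit for Fourier bases [14].

The protocol of Ref. [1] uses all three bases. For it we have a bound with no additive constant.

**Theorem 4.** For every spin j and every state of ABE,

$$H(J_3|E)+H(J_1|B)+H(J_2|B)\ge\log(2j+1).\tag{7}$$

Hence, with an uncharacterized receiver and error rates e₁, e₂, e₃,

$$R\ge\log d-h_d(e_1)-h_d(e_2)-h_d(e_3).\tag{8}$$

Equation (7) is an equality when A and B are maximally entangled. The common coefficient of the two test terms cannot be lowered uniformly in j, since the state |j,j⟩ has H(J₃) = 0 and H(J₁) + H(J₂) = log d + O(1). Earlier entropic bounds for large spin concern two components without quantum memory [15].

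For d = 4, Eq. (8) gives 2 bits at zero noise, whereas Eq. (1) gives 3 − log 3 ≈ 1.415 bits [9]. At equal error rates, Eq. (8) is larger whenever h₄(e) < log 3 − 1, which includes all e ≤ 9%.

## V. Conclusion and discussion

One spectral parameter guarantees a dimension-independent noise tolerance for any pair of bases. We determined the optimal guarantee up to an additive constant, and found that leaving the receiver uncharacterized replaces λ by √λ. For MPUB encoding we determined the rate itself to the same accuracy.

All rates here are asymptotic. Theorem 1 is optimal over encodings with a given λ, and particular encodings can do better. For a fixed small dimension with characterized devices, numerical methods can be tighter. Better constants and unknown reference frames remain to be treated.

## Appendix A: From entropy to key

Alice can prepare her signal by measuring half of a maximally entangled state Φ in the complex-conjugate basis. Conjugation leaves T unchanged, so we use the same basis symbols on her system A.

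Condition on detection. One round is then described by a unit vector Ψ on ABE, which we allow to be arbitrary. By Naimark dilation, Bob's measurements {B_z} and {B′_x} are projective. Put

$$\Pi_Z=\sum_z|z\rangle\langle z|\otimes B_z,\qquad \Pi_X=\sum_x|x\rangle\langle x|\otimes B'_x,\qquad \psi=\Pi_Z\Psi,\qquad \phi=\Pi_X\Psi .$$

Then e_Z = ‖Ψ − ψ‖² and e_X = ‖Ψ − φ‖². Write p = 1 − e_Z, and write ξ_AE and so on for the marginals of |ξ⟩⟨ξ|. The entropy of the error-free rounds is

$$S=p\,H(Z|E)_{\psi/\sqrt p}\le H(Z|E)_\Psi .$$

**Lemma 1.** R ≥ inf S − 6 and R ≥ inf H(Z|E) − h_d(e_Z). The infima are over attacks with error rates at most e_Z and e_X, in the limit of vanishing slack in these tolerances.

*Proof.* We use generalised entropy accumulation [16, Theorem 4.3] without a memory register. Suppose that n channels act in turn on the side information, each producing an output and a public test result. Suppose that, for every input with any reference system, the conditional entropy of the output is at least an affine function f of the test distribution. The theorem states that, conditioned on acceptance, the smooth min-entropy of all outputs is at least n min f − O(√n). The minimum is over accepted test frequencies.

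Condition on the set of n detected rounds, count unmeasured systems as side information, and test a small random fraction of the rounds. Since attacks can be mixed, each infimum is a convex nonincreasing function of the tolerances. A supporting affine function serves as f. Let the test fraction tend to zero after n → ∞. With output Z, standard error correction and privacy amplification give the second bound.

For the first bound, give Eve the positions and values of all rounds other than the error-free key rounds. The remaining symbols have smooth min-entropy at least n inf S − o(n).

Alice and Bob locate errors by repeated hashing, as in amortized equality testing [17]. In stage k = 1,…,m, with m = ⌈log log d⌉, they hash each surviving symbol to one bit with a fresh public random function. Alice sends a syndrome of her bits. Bob finds and announces the mismatched positions, which are discarded.

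Except with vanishing probability, stage k meets at most (2^{−k} + o(1))n mismatches. A two-universal syndrome of n h(2^{−k}) + o(n) bits therefore suffices, and

$$\sum_{k\ge1}h(2^{-k})\le\sum_{k\ge1}2^{-k}(k+\log e)<3.5 .$$

At most (2^{−m} + o(1))n errors survive. Correcting them costs n(1 + 2^{−m} log d) + o(n) ≤ 2n + o(n) bits. Bob's announcements are determined by what Eve was already given. The total leakage is thus below 6n, and privacy amplification completes the proof. ∎

## Appendix B: A geometric lemma and Theorem 2

Let 𝒞 be a closed convex set of vectors with nearest-point map 𝒫. We use the standard facts that 𝒫 is nonexpansive and that

$$\mathrm{Re}\langle\psi-\mathcal P\psi\,|\,\xi-\mathcal P\psi\rangle\le0\qquad(\xi\in\mathcal C).\tag{9}$$

**Lemma 2.** Suppose that Π_Z and Π_X map 𝒞 into itself. Put a = ψ − 𝒫ψ and b = φ − 𝒫φ. Then Π_Z a = a and Π_X b = b. If Re⟨a|b⟩ ≤ s‖a‖‖b‖ with 0 ≤ s < 1, then ‖a‖² ≤ w_s.

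*Proof.* The point Π_Z𝒫ψ lies in 𝒞 and is no farther from ψ than 𝒫ψ is. By uniqueness it equals 𝒫ψ, so Π_Z a = a. The same argument applies to b.

Put u = Ψ − ψ and v = Ψ − φ, so that u ⊥ a and v ⊥ b. Apply Eq. (9) with ξ = 𝒫φ, using 𝒫φ − 𝒫ψ = u − v + a − b. This inequality and its symmetric counterpart read

$$\|a\|^2-\mathrm{Re}\langle a|b\rangle\le\mathrm{Re}\langle a|v\rangle,\qquad \|b\|^2-\mathrm{Re}\langle a|b\rangle\le\mathrm{Re}\langle b|u\rangle .$$

If a or b vanishes, then ‖a‖² ≤ e_X ≤ w_s. Otherwise put t = Re⟨a|b⟩/(‖a‖‖b‖). Only the part of a orthogonal to b contributes to Re⟨a|v⟩, and similarly for b and u. Hence

$$\|a\|-t\|b\|\le\sqrt{(1-t^2)e_X},\qquad \|b\|-t\|a\|\le\sqrt{(1-t^2)e_Z}.$$

If t < 0, the first inequality gives ‖a‖² ≤ e_X. If t ≥ 0, add t times the second to the first to obtain ‖a‖² ≤ w_t ≤ w_s. ∎

*Ideal receiver.* Take 𝒞 = Φ ⊗ ℋ_E. Using the spectral gap of a test operator in this way is familiar from state verification [18].

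We have a = Σ_z |zz⟩ ⊗ a_z and b = Σ_x |xx⟩ ⊗ b_x, with Σa_z = Σb_x = 0. Therefore

$$|\langle a|b\rangle|=\Big|\sum_{z,x}T_{zx}\langle a_z|b_x\rangle\Big|\le\lambda\|a\|\|b\|,$$

and Lemma 2 gives ‖a‖² ≤ w_λ.

In the state ψ/√p, measurements in the Fourier transform of the key basis disagree with probability ‖a‖²/p. Equation (1) with c = 1/d and Fano's inequality give

$$S\ge F(e_Z,e_X)\ge(1-q_\lambda)\log d-1 .$$

Lemma 1 now proves Eq. (4) and the first bound of Theorem 2.

*Uncharacterized receiver.* Replace Ψ by the canonical purification √Ψ_AE on AEA′E′. For either basis, the matching measurement of A′ is Bob's pretty good measurement, as in Ref. [19]. Its success probability is at least the square of the optimal one [20]. Its error rates are therefore at most 2e_Z − e_Z² and 2e_X − e_X².

Apply the ideal-receiver bound to A and A′, with Eve holding EE′. Since H(Z|E) ≥ H(Z|EE′) and F is nonincreasing in both arguments, Eq. (5) follows. ∎

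## Appendix C: Proof of Eq. (3)

For K ≥ 1, define

$$\mathcal C_K=\{\xi:\ \xi_{AE}\le (K/d)\,1_A\otimes\tau\ \text{ for some state }\tau\}.$$

This set is closed and contains 0. It is convex because ξ ↦ ξ_AE is operator convex. It is invariant under Π_Z because

$$(\Pi_Z\xi)_{AE}\le\sum_z|z\rangle\langle z|\,\xi_{AE}\,|z\rangle\langle z| ,$$

and likewise under Π_X. Let a and b be the vectors of Lemma 2 for this set.

**Lemma 3.** Suppose that T_{zx} ≤ κ/d + W_{zx} for all z and x, with κ ≥ 0 and W a real matrix. Then

$$|\langle a|b\rangle|^2\le(\|W\|+\kappa/K)\,\|a\|^2\|b\|^2 .$$

*Proof.* Assume a, b ≠ 0. Since Π_Z a = a and Π_X b = b, the marginals are block diagonal:

$$\sigma=a_{AE}=\sum_z|z\rangle\langle z|\otimes\sigma_z,\qquad \sigma'=b_{AE}=\sum_x|x\rangle\langle x|\otimes\sigma'_x .$$

Put G = Σ_z √σ_z and G′ = Σ_x √σ′_x.

View a as an operator from B to AE, with polar decomposition a = √σ U. The vector

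$$\xi=\sqrt{K/d}\,\big(1\otimes G/\|G\|_2\big)\,U$$

lies in 𝒞_K, with τ = G²/‖G‖₂². Equation (9) and ‖𝒫ψ‖ ≤ 1 give

$$\sqrt{K/d}\,\|G\|_2=\langle a|\xi\rangle\le\mathrm{Re}\langle a|\mathcal P\psi\rangle\le\|a\| .$$

Likewise √(K/d) ‖G′‖₂ ≤ ‖b‖. Every trace tr √σ_z √σ′_x is nonnegative, so

$$\mathrm{tr}\sqrt\sigma\sqrt{\sigma'}=\sum_{z,x}T_{zx}\,\mathrm{tr}\sqrt{\sigma_z}\sqrt{\sigma'_x}\le\frac\kappa d\,\mathrm{tr}\,GG'+\|W\|\|a\|\|b\|\le\Big(\frac\kappa K+\|W\|\Big)\|a\|\|b\| .$$

Finally, Hölder's inequality with exponents 4, 2, 4 gives

$$|\langle a|b\rangle|^2\le\big\|\sigma^{1/4}\,(\sigma^{1/4}\sigma'^{1/4})\,\sigma'^{1/4}\big\|_1^2\le\|a\|\|b\|\,\mathrm{tr}\sqrt\sigma\sqrt{\sigma'} .\qquad∎$$

We now combine all scales K = 2^i.

**Lemma 4.** Let 0 ≤ s < 1 and η_i ≥ 0. Suppose that for each i ≥ 1 there are κ_i and W_i as in Lemma 3 with ‖W_i‖ + κ_i 2^{−i} ≤ (s + η_i)². Put δ_i = min{1, 48η_i/(1−s)²}. Then

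$$S\ge(1-q_s)\log d-19-4\sum_{i\ge1}\delta_i .$$

*Proof.* We may assume p > 0. Let ξ_i be the point of 𝒞_{2^i} nearest to ψ, with associated state τ_i. We claim that

$$\|\psi-\xi_i\|^2\le\min\{1,\,w_s+\delta_i\}.\tag{10}$$

The bound 1 holds because 0 ∈ 𝒞_K, which also settles the case δ_i = 1. If δ_i < 1, then η_i < (1−s)/2. Lemmas 2 and 3 bound the left side by w_{s+η_i}. The claim follows from dw_t/dt ≤ 12/(1−t)² ≤ 48/(1−s)² on [s, s+η_i].

Define a state on E and a positive operator on BE by

$$\bar\tau=\frac{\psi_E}{2p}+\sum_{i\ge1}2^{-i-1}\tau_i,\qquad \Delta=d\,\frac{\psi_B}{p}\otimes\bar\tau^{-1},$$

with the inverse taken on the support. In the state ψ/√p we have H(ZE) = H(B) and H(E) ≤ −tr(ψ_E/p) log τ̄. Hence

$$S\ge p\log d-\langle\psi|\log\Delta|\psi\rangle .\tag{11}$$

If ξ_AE ≤ (γ/d) 1 ⊗ τ̄, then, viewing ξ as an operator from B to AE,

$$\langle\xi|\Delta|\xi\rangle\le d\,\|\bar\tau^{-1/2}\xi\|_\infty^2\,\mathrm{tr}(\psi_B/p)\le\gamma .$$

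This applies to ξ_i with γ = 2·4^i. It applies to ψ with γ = 2d, because the block-diagonal operator ψ_AE is at most 1 ⊗ ψ_E.

Let μ(y) be the squared norm of the projection of ψ onto the spectral subspace Δ > y. Markov's inequality gives μ(y) ≤ 2d/y. For 2·16^i ≤ y < 2·16^{i+1}, Markov's inequality for ξ_i and Eq. (10) give

$$\mu(y)\le\big(\|\psi-\xi_i\|+2^{-i}\big)^2\le w_s+\delta_i+3\cdot2^{-i}.$$

Now use ⟨ψ|log Δ|ψ⟩ ≤ ∫₁^∞ μ(y) d(log y). The range y < 32 contributes at most 5. The range y > 2d contributes at most log e < 1.5. The range in between has logarithmic length at most log d, and each of its pieces has length at most 4. Therefore

$$\langle\psi|\log\Delta|\psi\rangle\le w_s\log d+6.5+4\sum_{i\ge1}\big(\delta_i+3\cdot2^{-i}\big).$$

Substitute this into Eq. (11) and use p − w_s = 1 − q_s. ∎

To prove Eq. (3), take κ_i = 1 and (W_i)_{zx} = T_{zx} − 1/d, so that ‖W_i‖ = λ. Lemma 4 applies with s = √λ and η_i = 2^{−i/2}. At most 2 log[48/(1−s)²] of the δ_i equal 1, and the others sum to less than 3.5. Thus Σδ_i ≤ 15 + 4 log[1/(1−s)]. Lemma 1 gives Eq. (3). ∎

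## Appendix D: Matching attacks

When Eve holds a classical record, R is at most the mutual information of Alice's and Bob's data conditioned on that record [21]. An untouched signal contributes at most log d.

For d − 1 an odd prime, Paley's conference matrix [22], normalized and multiplied by i if antisymmetric, gives a Hermitian matrix C with C² = 1. It has zero diagonal and off-diagonal entries of modulus (d−1)^{−1/2}.

Choose θ ∈ (0, π/2) with cos²θ = g := λ + (1−λ)/d. Use the bases |k⟩ and |x_k⟩ = e^{iθC}|k⟩. Then T has diagonal entries g and off-diagonal entries (1−g)/(d−1). On zero-sum vectors it acts as (gd−1)/(d−1) = λ.

*Uncharacterized receiver.* With probability q, Eve measures in the basis e^{iαC}|k⟩, where 0 ≤ α ≤ θ. She passes the result to Bob's device, which outputs it in either setting. Otherwise she does nothing and Bob measures ideally. The error rates are q sin²α and q sin²(θ−α).

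Choose α and q so that these equal e_Z and e_X. The identity

$$\sin^2\alpha+\sin^2(\theta-\alpha)+2\cos\theta\,\sin\alpha\,\sin(\theta-\alpha)=\sin^2\theta$$

gives q = q_{√g} ≥ q_{√λ}. If this exceeds 1, take q = 1, which only lowers the errors. Attacked signals contribute no conditional mutual information, so R ≤ (1 − q_{√λ})₊ log d.

*Ideal receiver.* Eve applies the Kraus operators √(1−q)·1 and

$$M_k=\alpha|k\rangle\langle k|+\beta|x_k\rangle\langle x_k|,\qquad \alpha,\beta\ge0,$$

and records which one occurred. Since e^{iθC} + e^{−iθC} = 2 cos θ, we have Σ_k M_k†M_k = (α² + β² + 2gαβ)·1. We set q equal to this coefficient.

The error rates are at most β²(1−g²) and α²(1−g²). Setting these equal to e_Z and e_X gives q = q_g ≥ q_λ. If this exceeds 1, scale α and β down until q = 1. Each M_k has rank at most two, so by Holevo's bound an attacked signal contributes at most one bit. This proves Theorem 1(b). ∎

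## Appendix E: Proofs of Theorems 3 and 4

*Theorem 3.* Operators on spin j decompose into multiplets O^l_μ with l = 0,…,2j, orthonormal in the trace inner product. The operator O^l_0 is diagonal, with real entries t_l(m). Its overlap with O^{l′}_0 rotated through π/2 is δ_{ll′}P_l(0), where P_l is the Legendre polynomial. Hence

$$T_{mm'}=\sum_{l=0}^{2j}P_l(0)\,t_l(m)\,t_l(m').$$

The values P_l(0) vanish for odd l and have modulus $\binom{l}{l/2}2^{-l}$ for even l. So λ = 1/2 for d ≥ 3, and |P_l(0)| ≤ l^{−1/2} for l ≥ 1.

By Schur's lemma, Σ_μ O^l_μ†O^l_μ = [(2l+1)/d]·1, which gives t_l(m)² ≤ (2l+1)/d. The terms with l < r therefore sum to at most r²/d in each entry. The remaining terms form a matrix W with ‖W‖ ≤ r^{−1/2}.

At scale i, choose r = ⌈2^{2i/5}⌉. Then ‖W‖ + r²2^{−i} ≤ 5·2^{−i/5}. Lemma 4 applies with s = 0 and the summable sequence η_i = √5·2^{−i/10}. Since q₀ = e_Z + e_X, Lemma 1 gives the lower bound.

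For the upper bound, take any pair of bases. Eve measures and resends in the key basis with probability e_X, and in the test basis with probability e_Z. She scales both probabilities down if their sum exceeds 1. The error rates are at most e_Z and e_X, and attacked signals contribute no key. ∎

*Theorem 4.* We adapt the heat-flow proof of the Carlen-Lieb-Loss inequality on the sphere [23] to a spin with quantum memory. By purification and data processing, we may take ABE pure. We prove an inequality for ω = Ψ_AE, which by continuity may be assumed to have full rank.

Let ℰ_k be the average over rotations of A about axis k. This is the measurement of J_k. Define

$$I_k(\omega)=\mathrm{tr}\big([J_k,[J_k,\omega]]\log\omega\big)=\lim_{\theta\to0}\frac2{\theta^2}\,D\big(e^{-i\theta J_k}\omega e^{i\theta J_k}\,\big\|\,\omega\big),\qquad I=I_1+I_2+I_3 .$$

Joint convexity of relative entropy makes each I_k convex. The sum I₁ + I₂ is invariant under rotations about axis 3, and I₃(ℰ₃ω) = 0. Thus I(ℰ₃ω) ≤ I₁(ω) + I₂(ω). Adding the three versions of this inequality gives

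$$\sum_k I(\mathcal E_k\omega)\le2I(\omega).\tag{12}$$

Evolve ω by ω̇ = −Σ_k [J_k,[J_k,ω]]. This flow commutes with every ℰ_k and satisfies dH(ω)/dt = I(ω). By irreducibility, it converges to (1/d) ⊗ ω_E. Integrating Eq. (12) over all times gives

$$\sum_k\big[\log d-H(J_k|E)\big]\le2\big[\log d-H(A|E)\big].$$

For a pure state, H(J_k|E) − H(A|E) = H(J_k|B). Substituting this for k = 1 and 2 yields Eq. (7). Fano's inequality and the argument of Lemma 1, with all three bases tested, yield Eq. (8). ∎
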